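\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Group trisections and $4$--manifolds with boundary]{Relative group trisections and the classification of $4$--manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

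\begin{abstract}
Abrams, Gay, and Kirby showed that closed smooth 4-manifolds correspond to group trisections up to stabilization. We prove the analogous theorem for compact oriented 4-manifolds with any number of boundary components. We define relative group trisections using peripheral conjugacy classes, show that they correspond bijectively and functorially to relatively trisected 4-manifolds, and recover the boundary monodromy from the groups. We then give three explicit algebraic moves that relate any two relative group trisections of the same manifold. One of the moves is new, and it cannot be omitted. These results correct and extend the correspondence of Castro, Joseph, and McFaddin and the uniqueness theorem of Castro, Islambouli, Miller, and Tomova. We give counterexamples to both as originally stated.
\end{abstract}

\maketitle

\section{Introduction}

A trisection cuts a smooth $4$--manifold into three $1$--handlebodies, which meet pairwise in $3$--dimensional pieces and all together in a surface \cite{GK}. The fundamental groups of the pieces form a cube called a \emph{group trisection}. For closed manifolds, Abrams, Gay, and Kirby \cite{AGK} proved two things. The cube determines the trisected manifold, and cubes modulo an algebraic stabilization correspond to diffeomorphism types. Klug \cite{Klug} turned the first statement into an equivalence of categories. Castro, Joseph, and McFaddin \cite{CJM} introduced relative group trisections in order to carry the first statement, and Klug's theorem, to manifolds with connected boundary. They asked for an algebraic description of the boundary monodromy, and for algebraic moves that would give the second statement \cite[Questions 6.1 and 6.2]{CJM}. We answer both questions, for any number of boundary components.

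The definition in \cite{CJM} has to be changed first. Its condition on the boundary words is too strong on the $3$--dimensional pieces and is absent on the $4$--dimensional ones. As a result, Theorems 3.7 and 4.3 of that paper fail as stated (Examples~\ref{ex:strong}--\ref{ex:morphisms}). We instead equip the surface group and the six free groups with peripheral conjugacy classes, and ask that the maps among them preserve these classes.

\begin{theorem*}[see \ref{thm:bijection}, \ref{thm:monodromy}, \ref{thm:category}]
The fundamental group gives a bijection from relatively trisected $4$--manifolds up to diffeomorphism to relative group trisections up to isomorphism. The boundary may be disconnected and the trisection unbalanced. The bijection comes from an equivalence of categories, and the monodromy of the boundary open book is a composite of isomorphisms determined by the cube.
\end{theorem*}

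Our second result removes the dependence on the trisection. Definition~\ref{def:moves} gives three moves (I), (H), (T), each of which adjoins a few generators and relations.

\begin{theorem*}[see \ref{thm:unique}, \ref{thm:classification}]
Compact, connected, oriented, smooth $4$--manifolds with non-empty boundary, up to diffeomorphism, are in bijection with relative group trisections up to isomorphism and the moves \textup{(I), (H), (T)}. Two relative trisections of one manifold become isotopic after such moves. No inverse moves are needed, and \textup{(T)} is used at most once for each boundary component.
\end{theorem*}

The geometric half of this statement is also new. The closest result is the uniqueness theorem of Castro, Islambouli, Miller, and Tomova \cite[\S2.3]{CIMT}. It asserts, for connected boundary, that interior stabilizations, relative stabilizations, relative double twists, and their inverses suffice. However, a relative double twist alters the open book only near a knot that bounds a disk in the $4$--manifold. We show in Proposition~\ref{prop:CIMT} that those moves fail to connect two trisections of $S^1\times B^3$. The move (T) alters the open book along a loop that may be essential in the $4$--manifold.

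Several ingredients come from earlier work. Realizing an epimorphism by transversality goes back to Jaco \cite{Jaco}; see also \cite{Culler,LR}. The use of separating edges for disconnected pages is suggested in \cite[Remark 3.6]{CJM}, and peripheral conjugacy conditions appear for knotted surfaces in \cite{BKKLR}. That the spine determines a relative trisection is due to Castro, Gay, and Pinz\'on-Caicedo \cite{CGP} (see also \cite{Moussard}), and our monodromy formula is the algebraic counterpart of their algorithm. Recording mapping classes by groupoids is standard \cite{KK}. The moves (I) and (H) are algebraic forms of the interior and relative stabilizations of \cite{GK,Castro}. The move (T) is modeled on the $\partial U$ move of Piergallini and Zuddas \cite{PZ}. As in \cite{CIMT}, uniqueness is proved by first matching the open books and then applying the theorem of Gay, Kirby, and Castro.

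\subsection*{Organization}
Section~\ref{sec:tri} collects definitions and the results we quote. Section~\ref{sec:group} proves the bijection and the monodromy formula, and Section~\ref{sec:cat} the equivalence of categories. Section~\ref{sec:moves} treats the moves. The counterexamples are in Section~\ref{sec:examples}, and Section~\ref{sec:final} lists what remains open.

\subsection*{Conventions and Notation}
Manifolds are smooth, compact, and oriented, and diffeomorphisms preserve orientation. Every trisected $4$--manifold is connected and has non-empty boundary, except where we take a connected sum with $S^4$. Sectors are indexed by $i\in\Z/3$. Paths are composed from left to right, $[x,y]=xyx^{-1}y^{-1}$, and $F_n$ is the free group of rank $n$. Statement numbers in \cite{CJM,CIMT} refer to the arXiv versions.

\section{Trisections}\label{sec:tri}

\subsection{Relative trisections}
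A \emph{page} is a surface $P=P^1\sqcup\dots\sqcup P^m$ each of whose components has non-empty boundary. Write $p_s$ for the genus of $P^s$, and put $p=\sum p_s$. In $P\times I$ we collapse $\partial P\times I$ to $\partial P$. A \emph{compression body} over $P$ is a connected $3$--manifold $W$ formed by attaching $1$--handles to $P\times I$ along $P\times\{1\}$. Its boundary is $P\cup\Sigma$, where $\Sigma$ is connected and $\partial\Sigma=\partial P$. Dually, $W$ is formed by attaching $2$--handles to $\Sigma\times I$ along a multicurve $\Gamma$, called a \emph{cut system}, and $P$ is the surgered surface $\Sigma_\Gamma$. Let $M(P,n)$ be the connected sum of the manifolds $P^s\times I$ and $n$ copies of $S^1\times S^2$.

\begin{definition}\label{def:tri}
A \emph{relative trisection} of $X$ with page $P$ is a decomposition $X=X_1\cup X_2\cup X_3$ in which
\begin{enumerate}[i)]
\item $\Sigma=X_1\cap X_2\cap X_3$ is a connected, properly embedded surface;
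\item $W_i=X_{i-1}\cap X_i$ is a compression body from $\Sigma$ to $P_i=W_i\cap\partial X\cong P$;
\item $Y_i=X_i\cap\partial X$ is a product from $P_i$ to $P_{i+1}$;
\item $X_i$ is obtained from a collar on $Y_i$ by attaching $1$--handles.
\end{enumerate}
\end{definition}

Each $X_i$ is a $1$--handlebody, and $M_i=W_i\cup W_{i+1}$ is diffeomorphic to $M(P,n_i)$ for some $n_i$. In \cite{GK,Castro,CGP} the splitting of $M_i$ is also required to be standard. This is automatic, because splittings of $M(P,n)$ of the same genus are isotopic \cite{Moussard}. We orient $\Sigma$ so that its neighborhood is $\Sigma\times D^2$ with the sectors in counterclockwise order.

We will use the following handle description. Choose cut systems $\Gamma_i$ for the $W_i$ and three points $\theta_i\in\partial D^2$. Let $V$ be $\Sigma\times D^2$ with surface-framed $2$--handles attached along the curves $\Gamma_i\times\{\theta_i\}$. The surfaces $\Sigma_{\Gamma_i}$ cut $\partial V$ into copies of $M_1,M_2,M_3$. Then $X$ is obtained from $V$ by attaching $3$--handles along a \emph{sphere system} in each $M_i$, that is, a family of disjoint spheres on which surgery produces $P\times I$. Conversely, this recipe produces a trisected manifold from any three compression bodies on $\Sigma$ with $M_i\cong M(P,n_i)$.

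\subsection{Open books}
The products $Y_i$ form an open book on $\partial X$ with binding $\partial\Sigma$. An \emph{interior stabilization} is a connected sum with one of the three genus one trisections of $S^4$. It preserves the open book and increases one of the $n_i$, so any trisection can be balanced in this way.

\begin{theorem}[{\cite{GK}, \cite[Theorem 1]{Castro}}]\label{thm:GK}
Every choice of open books on the components of $\partial X$ is induced by a relative trisection. Two relative trisections that induce isotopic open books become isotopic after interior stabilizations.
\end{theorem}

The vector fields that are positively transverse to the pages of an open book on $Y$, and positively tangent to its binding, form a convex set. A complementary oriented plane field $\xi$ is thus well defined up to homotopy. Two plane fields have a difference class $d(\xi',\xi)\in H_1(Y)$, dual to the primary obstruction to a homotopy. This class is additive, and $2d(\xi',\xi)$ is dual to $e(\xi')-e(\xi)$. If the fields agree outside $U\subset Y$, it comes from a relative obstruction in $H_1(U)$. The fields are \emph{homologous}, or define the same spin$^c$ structure, when $d(\xi',\xi)=0$.

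\begin{theorem}[{\cite[Theorem 1]{GG}}]\label{thm:GG}
Two open books on a closed connected $3$--manifold become isotopic after plumbings of positive and negative Hopf bands if and only if their plane fields are homologous.
\end{theorem}

\subsection{Groups and groupoids}
Let $Q$ consist of one point on each boundary circle of a surface $R$. For a space $Z\supset\partial R$, let $\Pi(Z)$ be the fundamental groupoid with object set $Q$. The oriented boundary gives a loop $w_q$ at each $q\in Q$. We call a groupoid \emph{bordered} if it has finitely many objects and a distinguished loop $w_q$ at each object. A functor is \emph{bordered} if it is bijective on objects and preserves these loops.

Suppose $R$ is connected of genus $r$, and fix $q\in Q$. A bordered functor out of $\Pi(R)$ with a given object map is the same as a solution, in the target, of
\begin{equation}\label{eq:surface}
w_q=\prod_{j=1}^r[\zeta_j,\eta_j]\prod_{q'\neq q}\bigl(e_{q'}w_{q'}^{-1}e_{q'}^{-1}\bigr).
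\end{equation}
Here $\zeta_j,\eta_j$ are loops at $q$, the arrow $e_{q'}$ runs from $q$ to $q'$, and the factors may be taken in any fixed order.

A \emph{bordered group} is a group $S$ with a family of \emph{peripheral} conjugacy classes $[w_q]$, $q\in Q$. It defines a connected bordered groupoid $Q\times S\times Q$, and every connected bordered groupoid arises in this way. If a homomorphism $\phi$ satisfies $\phi(w_q)=t_qw'_qt_q^{-1}$, then $(q,z,q')\mapsto(q,t_q^{-1}\phi(z)t_{q'},q')$ is a bordered functor. The two notions therefore have the same isomorphism classes, and we pass freely between them.

We use Dehn's lemma, the Hopf property of finitely generated free groups, and the following facts.
\begin{enumerate}[(F1)]
\item For surfaces without closed components, every bordered isomorphism $\Pi(R)\to\Pi(R')$ is induced by a diffeomorphism. Two diffeomorphisms that agree on $\partial R$ and induce the same functor are isotopic rel $\partial R$ \cite[Theorem 13.1]{Hempel}, \cite{Epstein}.
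\item A connected $3$--manifold with free fundamental group is a connected sum of handlebodies (possibly balls) and copies of $S^1\times S^2$. This follows from \cite[Chapter 5]{Hempel} and the Poincar\'e conjecture \cite{MT}.
\item If $H$ is a handlebody and $R\subset\partial H$ is a connected surface with boundary such that $\pi_1R\to\pi_1H$ is an isomorphism, then $(H,R)\cong(R\times I,R\times\{0\})$ \cite[Theorem 10.2]{Hempel}.
\item Every diffeomorphism between the boundaries of two $4$--dimensional $1$--handlebodies extends over them \cite{LP}.
\end{enumerate}

\section{Relative group trisections}\label{sec:group}

\subsection{The definition}
Fix a page $P$ with $b$ boundary circles. We use two families of bordered groups:
\[
S_g^b=\Bigl\langle x_1,y_1,\dots,x_g,y_g,w_1,\dots,w_b\Bigm|\prod[x_j,y_j]=\prod w_j\Bigr\rangle,
\]
\[
C(P,n)=\pi_1(P^1)*\dots*\pi_1(P^m)*F_n .
\]
The peripheral classes of $C(P,n)$ are those of the boundary circles of $P$, indexed by $Q=\{1,\dots,b\}$. Both groups are free.

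\begin{definition}\label{def:group}
A \emph{relative group trisection} of $G$ with page $P$ is a commutative cube
\[
\begin{tikzcd}[row sep=small]
 & C_1\ar[r]\ar[dr] & Z_1\ar[dr] & \\
S\ar[ur]\ar[r]\ar[dr] & C_2\ar[ur]\ar[dr] & Z_3\ar[r] & G\\
 & C_3\ar[ur]\ar[r] & Z_2\ar[ur] &
\end{tikzcd}
\]
with $S\cong S_g^b$, $C_i\cong C(P,g-p)$, and $Z_i\cong C(P,n_i)$ as bordered groups, such that
\begin{enumerate}[i)]
\item the maps are surjective and the faces are pushouts;
\item each of the nine maps not ending at $G$ carries $[w_q]$ into $[w_q]$ for every $q$.
\end{enumerate}
An \emph{isomorphism} is an isomorphism of cubes that preserves the peripheral classes, up to a common reindexing.
\end{definition}

The cube is determined by the bordered group $S$ and the kernels $N_i$ of $S\to C_i$. We write $\cT=(\cS;N_1,N_2,N_3)$, where $\cS$ is the groupoid of $S$. We also put $\cC_i=\cS/N_i$ and $\cZ_i=\cS/N_iN_{i+1}$.

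\subsection{Recovering the pieces}
Form a complex $K=K(P,n)$ from $P$ and a wedge of $n$ circles by joining the wedge point to an interior point of each $P^s$ with an edge. Then $K$ is aspherical and $\pi_1K=C(P,n)$.

Let $R$ be a surface without closed components, and let $f\colon R\to K$ restrict to an orientation-preserving homeomorphism $\partial R\to\partial P$. Make $f$ transverse to the midpoints of the $n+m$ edges. Their preimage is a multicurve $\Gamma$ in the interior of $R$. Let $\Delta$ be its dual graph, and let $\beta(\Delta)$ be the first Betti number. Since $f$ is constant on each curve of $\Gamma$, it extends over $2$--handles attached along $\Gamma$. After a homotopy, it maps each component of $R_\Gamma$ into some $P^s$ or to the wedge point.

\begin{lemma}\label{lem:count}
Exactly $m$ components $R^1,\dots,R^m$ of $R_\Gamma$ have boundary, and $R^s\to P^s$ has degree one and is a homeomorphism on the boundary. The total genus of $R$ is at least $p+\beta(\Delta)$. If equality holds, then each $R^s$ has genus $p_s$ and every closed component of $R_\Gamma$ is a sphere.
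\end{lemma}

\begin{proof}
A component $R'$ with boundary maps to some $P^s$. Its degree can be computed over any circle of $\partial P^s$. It equals one over a circle in $f(\partial R')$ and zero over any other circle. Hence the degree is one and $f(\partial R')=\partial P^s$. A degree one map is onto on $\pi_1$, so comparing ranks shows that $R^s$ has genus at least $p_s$. Finally, the total genus of $R$ is the total genus of $R_\Gamma$ plus $\beta(\Delta)$.
\end{proof}

The first consequence is that the boundary words determine the page.

\begin{lemma}\label{lem:page}
Every bordered functor $\Pi(P)\to\Pi(K)$ that is the identity on $Q$ is an automorphism of $\Pi(P)$ followed by the inclusion.
\end{lemma}

\begin{proof}
Realize the functor by a map $f\colon P\to K$ that is the identity on $\partial P$, and apply Lemma~\ref{lem:count} with $R=P$. Equality must hold, and $\Delta$ is a forest. Each tree of $\Delta$ has one vertex $R^s$, and its other vertices are spheres. Thus $R^s$ is obtained from $P^s$ by deleting disks and capping them off again. Every arrow of $\Pi(P^s)$ is represented by a path missing these disks. So the functor is induced on $\Pi(P^s)$ by the degree one map $R^s\to P^s$. It is onto on vertex groups, hence an automorphism by the Hopf property.
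\end{proof}

For a bordered groupoid $\cC\cong\Pi(K(P,n))$, define the \emph{page subgroupoid} $\cP(\cC)$ to be the image of any bordered functor $\Pi(P)\to\cC$ that is the identity on $Q$. By Lemma~\ref{lem:page} it is well defined and isomorphic to $\Pi(P)$. Concretely, it is generated by the loops $w_q$ and any solutions of \eqref{eq:surface}, one for each component of $P$. A bordered functor over $Q$ between two such groupoids, with the same $P$, restricts to an isomorphism of page subgroupoids.

\begin{lemma}\label{lem:compression}
Let $\Sigma$ be connected of genus $g$, and let $h\colon\pi_1\Sigma\to C(P,g-p)$ be a surjection preserving the peripheral classes. Then $\ker h=\ker(\pi_1\Sigma\to\pi_1W)$ for a compression body $W$ from $\Sigma$ to $P$. If two compression bodies on $\Sigma$ have the same kernel, then the identity of $\Sigma$ extends to a diffeomorphism between them.
\end{lemma}

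\begin{proof}
Realize $h$ by a map $f\colon\Sigma\to K(P,g-p)$ as in Lemma~\ref{lem:count}. Let $W_0$ be $\Sigma\times I$ with $2$--handles attached along $\Gamma$. Then $h$ factors through $\pi_1W_0$, which is the free product of $\pi_1\Delta$ and the groups of the components of $\Sigma_\Gamma$. The projection $C(P,g-p)\to F_{g-p}$ kills the images of the latter groups. So $\pi_1\Delta$ surjects onto $F_{g-p}$, and $\beta(\Delta)\ge g-p$. Equality therefore holds in Lemma~\ref{lem:count}. Filling the spheres of $\Sigma_\Gamma$ with balls gives a compression body $W$ over $\bigsqcup R^s\cong P$. The induced surjection $\pi_1W\to C(P,g-p)$ is between free groups of equal rank, so it is an isomorphism.

Now let $W$ and $W'$ have the same kernel, and take a cut system $\Gamma$ for $W$. By Dehn's lemma it bounds disjoint disks in $W'$. This gives an embedding $W\to W'$ extending the identity of $\Sigma$ and inducing an isomorphism on $\pi_1$. Cut both manifolds along the disks. The resulting map of dual graphs is bijective on edges, onto on vertices, and onto on $\pi_1$, so it is an isomorphism. Thus each piece $H$ of $W'$ is a handlebody whose boundary contains exactly one component $R$ of $\Sigma_\Gamma$. By van Kampen's theorem, $\pi_1R\to\pi_1H$ is an isomorphism. By (F3), $H$ is a product, so $W'$ is $W$ with a collar added.
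\end{proof}

\begin{lemma}\label{lem:sector}
Let $W,W'$ be compression bodies from $\Sigma$ to $P$, and let $M=W\cup_\Sigma W'$. If $\pi_1M\cong C(P,n)$ as bordered groups indexed by $Q$, then $M\cong M(P,n)$, with the two pages corresponding to $P\times\{0\}$ and $P\times\{1\}$.
\end{lemma}

\begin{proof}
The $s$th component of $\partial M$ is a union of two copies of $P^s$. Its genus $l_s$ is the rank of $\pi_1P^s$. By (F2), $M$ is the connected sum of handlebodies $H_1,\dots,H_m$ of genera $l_s$ and some copies of $S^1\times S^2$. Comparing ranks shows that there are $n$ copies.

Apply Lemma~\ref{lem:page} to $\Pi(P)\to\Pi(M)\cong\Pi(K)$, using the page of $W$. It shows that $\pi_1P^s$ maps isomorphically onto a retract of $\pi_1M$. This retract lies in $\pi_1H_s$. The retraction $\pi_1H_s\to\pi_1P^s$ is a surjection between free groups of rank $l_s$, hence an isomorphism. So $\pi_1P^s\to\pi_1H_s$ is an isomorphism, and $H_s\cong P^s\times I$ by (F3). The rest of $\partial H_s$ is the other copy of $P^s$.
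\end{proof}

\subsection{The correspondence}

\begin{theorem}\label{thm:bijection}
The fundamental group gives a bijection from diffeomorphism classes of relatively trisected $4$--manifolds to isomorphism classes of relative group trisections. Every bordered isomorphism $\Pi(\Sigma)\to\Pi(\Sigma')$ carrying each $N_i$ onto $N_i'$ is induced by a diffeomorphism of trisected manifolds.
\end{theorem}

\begin{proof}
In a trisected manifold, $\pi_1W_i\cong C(P,g-p)$ and $\pi_1X_i\cong\pi_1M_i\cong C(P,n_i)$ as bordered groups. The handle description gives $\pi_1X=\pi_1\Sigma/N_1N_2N_3$. With van Kampen's theorem, this shows that the cube satisfies Definition~\ref{def:group}.

Conversely, given a relative group trisection, identify $S$ with $\pi_1\Sigma$. Lemma~\ref{lem:compression} provides compression bodies $W_i$ with kernels $N_i$. Since $\pi_1M_i=Z_i$, Lemma~\ref{lem:sector} gives $M_i\cong M(P,n_i)$. The handle description now produces a trisected manifold with the given cube.

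It remains to prove the last assertion, which implies injectivity. By (F1) and Lemma~\ref{lem:compression}, the isomorphism is induced by a diffeomorphism $F\colon\bigcup W_i\to\bigcup W_i'$. Let $\lambda\colon P_i\to P_{i+1}$ and $\lambda'\colon P_i'\to P_{i+1}'$ be given by the product structures of $Y_i$ and $Y_i'$. For $c\in\Pi(P_i)$ we have $\lambda(c)=c$ in $\Pi(X_i)=\Pi(M_i)$, and likewise for $\lambda'$. Hence
\[
F(\lambda(c))=F(c)=\lambda'(F(c))\quad\text{in }\Pi(M_i').
\]
The groupoid $\Pi(P_{i+1}')$ injects into $\Pi(M_i')$. So $F\circ\lambda$ and $\lambda'\circ F$ are isotopic rel boundary by (F1), and $F$ extends over $Y_i$. It is now defined on $\partial X_i$, and it extends over $X_i$ by (F4).
\end{proof}

The quotient maps restrict to isomorphisms $\cP(\cC_i)\to\cP(\cZ_i)\leftarrow\cP(\cC_{i+1})$. Let $\rho_i\colon\cP(\cC_i)\to\cP(\cC_{i+1})$ be the resulting isomorphism.

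\begin{theorem}\label{thm:monodromy}
We have $\cP(\cC_1)=\Pi(P_1)$, and the monodromy of the open book on $\partial X$ is the unique mapping class rel $\partial P_1$ that induces $\mu=\rho_3\circ\rho_2\circ\rho_1$.
\end{theorem}

\begin{proof}
The inclusion $\Pi(P_i)\to\Pi(W_i)=\cC_i$ is bordered, so its image is $\cP(\cC_i)$. A path in $P_i$ is homotopic in $X_i$ to its image in $P_{i+1}$ under the product structure of $Y_i$. Thus $\rho_i$ is induced by that product structure, and $\mu$ is induced by the return map. Uniqueness is (F1).
\end{proof}

\section{Categories of trisections}\label{sec:cat}

The objects of $\mathsf{Tris}^\partial$ are relatively trisected $4$--manifolds with a choice of $Q\subset\partial\Sigma$. A \emph{trisected map} is a continuous map $X\to X'$ carrying $X_i$ into $X_i'$, $\partial X$ into $\partial X'$, and $Q$ into $Q'$. Morphisms are trisected maps up to homotopy through trisected maps.

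The objects of $\mathsf{GpTris}^\partial$ are relative group trisections $(\cS;N_1,N_2,N_3)$ in groupoid form. A morphism is a functor $\varphi\colon\cS\to\cS'$ together with integers $d_q$, such that
\begin{enumerate}[i)]
\item $\varphi(w_q)=(w'_{\varphi(q)})^{d_q}$ for each $q$;
\item $\varphi(N_i)\subset N_i'$ for each $i$;
\item the induced functor $\cC_i\to\cC_i'$ carries $\cP(\cC_i)$ into $\cP(\cC_i')$ for each $i$.
\end{enumerate}
The integers multiply under composition. They record the degrees on the binding, and they are determined by $\varphi$ unless $\Sigma'$ is a disk. Source and target may have different genera and different pages.

\begin{theorem}\label{thm:category}
The functor $\Pi\colon\mathsf{Tris}^\partial\to\mathsf{GpTris}^\partial$ is an equivalence of categories.
\end{theorem}

\begin{proof}
Essential surjectivity follows from Theorem~\ref{thm:bijection}. For the rest, consider the strata
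\[
\partial\Sigma;\qquad \Sigma,\ P_i;\qquad W_i,\ Y_i;\qquad X_i .
\]
A trisected map preserves each of them. Their components are aspherical and meet $Q$. The groupoid $\Pi(\partial\Sigma)$ is a disjoint union of copies of $\Z$. The others are, in order, $\cS$, $\cP(\cC_i)$, $\cC_i$, $\cP(\cZ_i)$, and $\cZ_i$. A morphism of $\mathsf{GpTris}^\partial$ is therefore the same as a family of functors on the groupoids of the strata that commutes with the inclusions.

We use the following standard fact. Let $(Z,A)$ be a CW pair with basepoints in $A$ meeting every component of $A$ and of $Z$, and let $Z'$ have aspherical components. Then a map $A\to Z'$ extends over $Z$ so as to induce any functor $\Pi(Z)\to\Pi(Z')$ compatible with it. Indeed, the functor prescribes the extension over $1$--cells and allows it over $2$--cells, and there are no higher obstructions.

Take the strata $Z$ in the order listed, with $A$ the union of the earlier strata contained in $Z$ (and $A=Q$ for $Z=\partial\Sigma$). By van Kampen's theorem, $\Pi(A)$ is generated by the groupoids of those strata, so compatibility holds at each step. This realizes any morphism by a trisected map, and proves fullness. If two trisected maps induce the same morphism, the same induction applied to the pairs $(Z\times I,\,A\times I\cup Z\times\partial I)$ builds a homotopy between them. This proves faithfulness.
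\end{proof}

\section{Stabilization and uniqueness}\label{sec:moves}

\subsection{The moves}
Call an arrow $a\colon q\to q'$ of $\cP(\cC_3)$ \emph{simple} if it is an initial segment of the right side of \eqref{eq:surface}. Here we allow any order of the factors and any solution in $\cC_3$ of the equation for the component of $P$ containing $q$.

By Lemma~\ref{lem:page} and (F1), each solution is a system of arcs cutting that component of $P_3$ into a polygon. An initial segment is then a diagonal or side from the initial vertex of the edge $w_q$. So a simple arrow is represented by an embedded arc. When $q=q'$, this arc starts just after $q$ and ends just before $q$ in the orientation of the boundary. Conversely, by the classification of surfaces, every properly embedded arc represents a simple arrow after we slide its endpoints and orient it suitably.

\begin{definition}\label{def:moves}
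Each move adjoins free arrows to $\cS$, replaces some distinguished loops, and enlarges $N_i$ to the normal closure of $N_i$ and a set $\Lambda_i$. The result is the vertex group of the new groupoid, bordered by the classes of the distinguished loops. A simple arrow is represented by any lift to $\cS$.
\begin{enumerate}
\item[(I)] \emph{Interior move.} Adjoin loops $x,y$ at $q$, and replace $w_q$ by $w_q[x,y]$. Two of the $\Lambda_i$ are $\{x\}$ and the third is $\{y\}$.
\item[(H)] \emph{Hopf move} along a simple arrow $a\colon q\to q'$. Adjoin an arrow $u\colon q'\to q$ and loops $x,y$ at $q$. If $q'\ne q$, replace $w_q$ and $w_{q'}$ by the single loop $w_qu^{-1}w_{q'}u[x,y]$. If $q'=q$, replace $w_q$ by the two loops $w_qu[x,y]$ and $u^{-1}$. Put
\[
\Lambda_1=\{x\},\qquad\Lambda_2=\{y\},\qquad\Lambda_3=\{auxy^{\pm1}\}.
\]
\item[(T)] \emph{Twist move} along a simple loop $a$ at $q$. Adjoin loops $c_1,\dots,c_6$ at $q$, and replace $w_q$ by the three loops
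\[
w_qc_1c_3c_5,\qquad c_2c_4c_6^{-1},\qquad c_6(c_1c_2c_3c_4c_5)^{-1}.
\]
Put $\Lambda_1=\{c_1,c_4\}$, $\Lambda_2=\{c_2,c_5\}$, and $\Lambda_3=\{c_3,ac_6\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:moves}
Let $\cT$ come from a relative trisection of $X$. The result of any move comes from another relative trisection of $X$, with the following properties.
\begin{enumerate}[\upshape a)]
\item The move \textup{(I)} is an interior stabilization.
\item The move \textup{(H)} plumbs a Hopf band to the open book along $a$. The two signs give the two Hopf bands.
\item The move \textup{(T)} changes the plane field by $d(\xi',\xi)=\kappa[a]$, where $\kappa$ is an integer independent of $X$, $\cT$, and $a$.
\end{enumerate}
The open books on the other components of $\partial X$ do not change.
\end{lemma}

\begin{proof}
The move (I) is a connected sum, near $q$, with a genus one trisection of $S^4$. We treat (H) and (T) together.

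\emph{Step 1: the curves.} Choose cut systems $\Gamma_i$. Since $P_3=\Sigma_{\Gamma_3}$, we can represent $a$ by an embedded arc in $\Sigma$ disjoint from $\Gamma_3$. Let $J$ be a short interval of $\partial\Sigma$ around $q$. Form an oriented surface $\Sigma'$ by attaching a band for each new arrow $z$, with initial foot $z$ and terminal foot $\bar z$. Place the feet along $J$, in the direction of the boundary, in the order
\begin{align*}
\text{(H)}\colon&\quad u,\ \bar u,\ x,\ \bar y,\ \bar x,\ y;\\
\text{(T)}\colon&\quad c_1,\ c_6,\ c_2,\ \bar c_1,\ c_3,\ \bar c_2,\ c_4,\ \bar c_3,\ c_5,\ \bar c_4,\ \bar c_6,\ \bar c_5.
\end{align*}
In (H) with $q'\neq q$, the foot $u$ goes instead in an interval around $q'$, which we add to $J$. Following the boundary, and crossing a band whenever a foot is met, gives exactly the distinguished loops of Definition~\ref{def:moves}. Let $E$ be the union of the bands and a small collar of $J$, chosen to miss the $\Gamma_i$.

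In (H), let $a$ run from the foot $\bar u$ to the foot $u$, so that $au$ is a simple closed curve. The curves $x,y$ are dual in a punctured torus in $E$. The loop $auxy^{\pm1}$ is the band sum of $au$ with a $(1,\pm1)$ curve of that torus.

In (T), close up the cores of the first five bands by arcs in the collar. Two of these curves meet once if their feet alternate, and are disjoint otherwise. Let $a$ run from the foot $\bar c_6$ to the foot $c_6$, as the orientation of a simple loop permits. It crosses $c_5$ and $c_1$ once each. Thus $c_1,\dots,c_5,ac_6$ form a closed chain, in which cyclically consecutive curves meet once and other pairs are disjoint.

In both cases $\Gamma_i\cup\Lambda_i$ is a multicurve, any two of the families $\Lambda_i$ are geometrically dual, and $\Lambda_1,\Lambda_2\subset E$.

\emph{Step 2: the manifold.} Write $X=V\cup(\text{$3$--handles})$ as in Section~\ref{sec:tri}. Build $V'$ in the same way from $\Sigma'$ and the $\Gamma_i\cup\Lambda_i$. It is obtained from $V$ by attaching a $1$--handle for each band and $2$--handles along the $\Lambda_i\times\{\theta_i\}$. These handles are attached within a regular neighborhood $U\subset\partial V$ of $J\cup a$, where $a$ is placed in $P_3$. We may take $U$ to miss the sphere systems. Let $X'$ be the result of attaching the same handles to $X$. Equivalently, $X'$ is $V'$ with the old $3$--handles attached.

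Let $P^+$ be $P$ with the bands attached. Surgery on the old sphere system turns $M_i'\subset\partial V'$ into $P^+\times I$ with $2$--handles attached along $\Lambda_i\times\{0\}$ and $\Lambda_{i+1}\times\{1\}$. At least one of these two families lies in $E$, over which the product structure is the given one. The families are therefore still dual in $P^+$. It follows that surgery on either family creates no closed component, and that the handles cancel to give a product. So the old spheres form a sphere system in $M_i'$. Hence $X'$ is relatively trisected, and its group trisection is the result of the move. The cancellations can be carried out in the part of $\partial X'$ that replaces $U$, so the old and new open books agree outside $U$.

In (T), each new curve runs once over its own band and over no other. In (H), only the third curve runs over the band $u$, and it does so once; the curves $x$ and $y$ run once over their own bands. In either case the new $2$--handles cancel the new $1$--handles. This gives a diffeomorphism $X'\to X$ that is the identity outside a collar on $U$.

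\emph{Step 3: the open book.} For (H), first cancel the handles belonging to $x$ and $y$. What remains is the $1$--handle $u$, attached along the binding, and one $2$--handle. The punctured torus has become an unknotted handle on a page. So the attaching curve is isotopic to $au$, with framing differing from the page framing by $1$ for one sign and by $-1$ for the other. This is the standard handle description of Hopf plumbing along $a$; see \cite[\S2]{Castro}. The plumbed open book and the new one share the page $P_1'$, so they are isotopic.

For (T), $U$ is a solid torus with core $a$. The two open books on $U$, and the diffeomorphism of Step 2, can be taken from one fixed local model. Choose the two plane fields to agree outside $U$ and to be fixed models inside. Then $d(\xi',\xi)$ is the image of a fixed class $\kappa[a]\in H_1(U)$.
\end{proof}

We find $\kappa$ by computing one case with Theorem~\ref{thm:monodromy}. Let $\cT_0$ be the product trisection of $A\times D^2=S^1\times B^3$, where $A$ is an annulus. Let $\cT_1$ be the result of (T) along a boundary loop $a=w_q$.

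\begin{lemma}\label{lem:model}
The plane fields of $\cT_0$ and $\cT_1$ have Euler numbers $0$ and $\pm2$ on the sphere in $S^1\times S^2$. Consequently $\kappa=\pm1$.
\end{lemma}

\begin{proof}
The page of $\cT_1$ is a four-holed sphere. Its surface group is free on $a,c_1,\dots,c_6$, with peripheral elements
\[
w_1=ac_1c_3c_5,\quad w_2=a^{-1},\quad w_3=c_2c_4c_6^{-1},\quad w_4=c_6(c_1c_2c_3c_4c_5)^{-1}.
\]
We write \eqref{eq:surface} as $(e_2w_2e_2^{-1})\,w_1\,(e_3w_3e_3^{-1})(e_4w_4e_4^{-1})=1$. Substitution verifies the following solutions.
\[
\begin{array}{c|l|ccc}
 &\text{relations}& e_2&e_3&e_4\\ \hline
\cC_1& c_1=c_4=1&1&c_2^{-1}&c_2^{-1}\\
\cC_2& c_2=c_5=1&1&1&1\\
\cC_3& c_3=1,\ c_6=a^{-1}&c_5^{-1}&c_5^{-1}&c_5^{-1}a^{-1}c_5a
\end{array}
\]
The first two rows agree in $\cZ_1$, and the last two agree in $\cZ_2$. In $\cZ_3$ we have $w_1=ac_5$, $w_3=c_2a$, and $w_4=a^{-1}c_5^{-1}c_2^{-1}$. Comparing the third row with the first in $\cZ_3$ gives
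\[
\mu(e_2)=w_1^{-1}e_2w_2^{-1},\qquad\mu(e_3)=w_1^{-1}e_3w_3,\qquad\mu(e_4)=w_1^{-1}e_4w_4^{-1}.
\]
A product of boundary twists $\prod\tau_j^{k_j}$, all $\tau_j$ of the appropriate common handedness, acts by $e_j\mapsto w_1^{-k_1}e_jw_j^{k_j}$. So the monodromy of $\cT_1$ is $\tau_1\tau_2^{-1}\tau_3\tau_4^{-1}$.

Now let $r\colon S^2\to S^2$ be a rational function of degree $k$ with simple zeros and poles. The map $(z,t)\mapsto t+\arg r(z)$ defines an open book on $S^2\times S^1$. Its binding is oriented by $\partial_t$ over the zeros and by $-\partial_t$ over the poles. Its page is a sphere with $2k$ holes. The flow of $\partial_t$ shows that the monodromy is a product of boundary twists, of one sign at the zeros and of the opposite sign at the poles. For $k=1$ and $k=2$ these are the open books of $\cT_0$ and $\cT_1$.

Choose a vector field $v_0$ on $S^2$ that is tangent to the level sets of $|r|$, increases $\arg r$, and vanishes only at the zeros, poles, and critical points of $r$. Arrange that $d\arg r(v_0)=2$ near the poles. Choose a function $\sigma\ge-1$ that equals $-1$ at the poles and $1$ outside small neighborhoods of them. Then $v=\sigma\partial_t+v_0$ is positively transverse to the pages and positively tangent to the binding.

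The image of $\partial_t$ in the plane bundle $T(S^2\times S^1)/\langle v\rangle$ vanishes exactly where $v_0$ does. On $S^2\times\{t\}$, each such zero counts as the index of $v_0$ times the sign of $\sigma$. The indices sum to $2$, and each of the $k$ poles has index $1$. The Euler number is therefore $2-2k$. Since $[a]$ generates $H_1(S^1\times S^2)$, we get $2\kappa=\pm2$.
\end{proof}

\subsection{The classification}
Lemma~\ref{lem:moves} lets us regard the moves as operations on the relative trisections of a fixed manifold.

\begin{theorem}\label{thm:unique}
Any two relative trisections of $X$ become isotopic after finitely many moves \textup{(I), (H), (T)} are applied to each. The move \textup{(T)} is needed exactly once on each component of $\partial X$ where the two plane fields are not homologous, and is not needed on the others.
\end{theorem}

\begin{proof}
Let $Y$ be a component of $\partial X$ on which the plane fields have difference class $\delta\ne0$. Apply Hopf moves to the first trisection until its binding in $Y$ is connected. With two more, take the boundary sum of its page with the fiber of a trefoil contained in a ball. Call the resulting page $R$. These moves do not change $\delta$, by Theorem~\ref{thm:GG}.

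The map $H_1(R)\to H_1(Y)$ is onto and kills the new genus one summand. Hence every class in $H_1(Y)$ is the image of a primitive class. Since $\partial R$ is connected, the mapping class group of $R$ acts transitively on primitive classes. The loop $\zeta_1$ in \eqref{eq:surface} is simple, so every primitive class is represented by a simple loop. By Lemmas~\ref{lem:moves} and \ref{lem:model}, a single move (T) can therefore change the plane field on $Y$ by any prescribed class. Use it to make $\delta=0$. At least one such move is necessary, because (I) and (H) preserve $\delta$.

The plane fields are now homologous on every component. By Theorem~\ref{thm:GG}, the open books become isotopic after Hopf plumbings. Each plumbing is along an arc that we may take in $P_3$, so it is realized by a move (H). Theorem~\ref{thm:GK} then makes the trisections isotopic after moves (I).
\end{proof}

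\begin{theorem}\label{thm:classification}
Isomorphism classes of relative group trisections, modulo the moves on the left, are in bijection with diffeomorphism classes of the objects on the right:
\[
\begin{array}{l|l}
\textup{(I)}&4\text{--manifolds with an open book on the boundary, up to isotopy}\\
\textup{(I), (H)}&4\text{--manifolds with a spin}^c\text{ structure on the boundary}\\
\textup{(I), (H), (T)}&4\text{--manifolds.}
\end{array}
\]
Here $4$--manifolds are compact, connected, oriented, and smooth, with non-empty boundary. In each row, equivalent group trisections become isomorphic after moves applied to both, without inverse moves.
\end{theorem}

\begin{proof}
The maps are well defined by Theorem~\ref{thm:bijection}, Lemma~\ref{lem:moves}, and Theorem~\ref{thm:GG}. They are onto by Theorem~\ref{thm:GK}. For the second row we also use that, as in the preceding proof, the moves realize every difference class. Suppose two group trisections have the same image. Use a diffeomorphism to regard them as coming from trisections of one manifold. Theorem~\ref{thm:GK} for the first row, and Theorem~\ref{thm:unique} for the other two, make these isotopic using only the permitted moves. Isotopic trisections have isomorphic group trisections.
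\end{proof}

\section{Examples}\label{sec:examples}

In \cite[Definition 3.3]{CJM} the page is connected, and $C_i$ is presented as
\[
C_{g,p}^b=\Bigl\langle\delta_1,\dots,\delta_{g-p},\zeta_1,\eta_1,\dots,\zeta_p,\eta_p,\omega_1,\dots,\omega_b\Bigm|\prod[\zeta_j,\eta_j]=\prod\omega_j\Bigr\rangle .
\]
The maps $f_i\colon S_g^b\to C_{g,p}^b$ must send $w_j$ exactly to $\omega_j$. The groups $Z_i$ need only be free of rank $k$, and morphisms need not respect the $w_j$. We examine these three choices in turn.

\begin{example}[Equality is too strong]\label{ex:strong}
A Hopf move on the trivial trisection of $B^4$ gives a trisection with $(g,k;p,b)=(1,1;0,2)$. Yet the trivial group has no trisection with these parameters in the sense of \cite{CJM}.

Indeed, $f_i([x_1,y_1])=\omega_1\omega_2=1$, so $f_i(x_1)$ and $f_i(y_1)$ generate a cyclic group $D$. Thus $f_i$ factors through a surjection $D*\langle w_1\rangle\to C_{1,0}^2\cong F_2$, which must be an isomorphism. Hence $\ker f_i\subset\ncl{x_1,y_1}$ for every $i$, and $G$ surjects onto $\Z$. (The third map in \cite[Example 5.2]{CJM} does not respect the surface relation.)
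\end{example}

\begin{example}[Freeness is too weak]\label{ex:weak}
Take $g=2$ and $p=b=1$, so that $C_{2,1}^1$ is free on $\delta,\zeta,\eta$. Define the images of $(x_1,y_1,x_2,y_2)$ by
\[
f_1\colon(1,\delta,\zeta,\eta),\qquad f_2\colon(\zeta,\eta,1,\delta),\qquad f_3\colon(\zeta,\delta,\delta\zeta\delta^{-1},\eta\delta^{-1}).
\]
Each map is onto and sends $w_1=[x_1,y_1][x_2,y_2]$ to $\omega_1=[\zeta,\eta]$. By the Hopf property, the kernels are the normal closures of the primitive elements $x_1$, $x_2$, and $x_2^{-1}y_1x_1y_1^{-1}$. Any two of the kernels generate $\ncl{x_1,x_2}$. So all the pushouts are $F_2$, and this is a $(2,2;1,1)$--trisection of $F_2$ in the sense of \cite{CJM}.

However, $w_1$ dies in each $Z_i$. In a trisected manifold with a genus one page, the page group injects into each sector, and the boundary loop survives. No trisected manifold induces this cube with $w_1$ as its boundary class.
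\end{example}

\begin{example}[Morphisms must respect the boundary]\label{ex:morphisms}
In $S_2^1$ take
\[
N_1=\ncl{x_1,x_2},\qquad N_2=\ncl{y_1,y_2},\qquad N_3^\pm=\ncl{x_1y_1,\ x_2y_2^{\pm1}}.
\]
These define two $(2,0;0,1)$--trisections in either sense. They describe punctured connected sums of two copies of $\pm\mathbb{CP}^2$. One has a definite intersection form and the other an indefinite one.

The automorphism inverting $y_2$ exchanges the two cubes, so they are isomorphic in the category of \cite[\S4.3]{CJM}. But no homotopy equivalence between the two manifolds preserves the boundary, since it would identify one form with an integer multiple of the other. Hence there is no functor as in \cite[Theorem 4.3]{CJM}.
\end{example}

The trisections of Lemma~\ref{lem:model} show that (T) cannot be omitted. They also show that it cannot be replaced by the relative double twist of \cite[Definition 2.14]{CIMT}. That move is performed along a product $D\times D^2\subset X$, where $D$ is a disk in $\Sigma$, meeting $\partial X$ in $D\times\partial D^2$. It changes the boundary open book only inside this solid torus.

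\begin{proposition}\label{prop:CIMT}
The trisections $\cT_0$ and $\cT_1$ of $S^1\times B^3$ are not related by diffeomorphisms, interior stabilizations, relative stabilizations, relative double twists, and their inverses.
\end{proposition}

\begin{proof}
For a relative trisection of $X\cong S^1\times B^3$, let $\varepsilon$ be the absolute value of the Euler number of its plane field on a generator of $H_2(\partial X)$. By Lemma~\ref{lem:model}, $\varepsilon(\cT_0)=0$ and $\varepsilon(\cT_1)=2$. Diffeomorphisms and interior stabilizations preserve $\varepsilon$. So do relative stabilizations, which act on the open book by Hopf plumbing.

For a relative double twist, the core of $D\times\partial D^2$ bounds a disk in $X$. Since $H_1(\partial X)\to H_1(X)$ is an isomorphism, the core is null-homologous in $\partial X$. A generator of $H_2(\partial X)$ is therefore represented by a connected non-separating surface that misses the solid torus. After the move this surface is still non-separating, so it still represents a generator. The plane field near it is unchanged, so $\varepsilon$ is preserved.
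\end{proof}

The step of \cite{CIMT} that fails is Proposition 2.15 there, which states that every $\partial U$ move on the open book lifts to a relative double twist. A lift requires the knot along which the move is made to bound a disk in $X$.

\section{Final remarks and questions}\label{sec:final}

All our pages have non-empty boundary on each component. By Theorem~\ref{thm:GK} this excludes no $4$--manifold with boundary, but it does exclude trisections that induce a surface bundle on a boundary component. The proof of Lemma~\ref{lem:count} reads the degree from the boundary, so it does not apply to those.

\begin{question}
What replaces the peripheral classes in Theorem~\ref{thm:bijection} when the page has closed components?
\end{question}

When $b=1$, a relative group trisection is a cube of groups with a single distinguished word. Every $4$--manifold with connected boundary has such a trisection, but the moves (H) and (T) change $b$.

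\begin{question}
Is there a finite list of explicit moves, each preserving $b=1$, that relates any two such trisections of the same manifold?
\end{question}

Finally, we have not addressed \cite[Question 6.3]{CJM}, which concerns bridge trisections of knotted surfaces.

\end{document}
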